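\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\W{{\mathcal W}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The speed of convergence to the infinite valley}

\vskip5pt

{\Large\bf for a recurrent random walk in random environment}

\bigskip

{\tt Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\noindent{\sc Abstract:} Gantert, Peres and Shi proved that the centered occupation measure of Sinai's walk on the half-line converges in law to the equilibrium measure of an infinite valley. We find the exact order of the Wasserstein distance to this limit for every i.i.d.\ environment with an oscillating potential, with no ellipticity or moment condition. The order is $1/\log n$ when the potential has finite variance. For uniformly elliptic environments satisfying Cram\'er's condition, we expand the law of the ranked local times to all orders in $1/\log n$, on the half-line and on the whole line. On the whole line the first correction cancels, and the exact rate is $1/(\log n)^2$.

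\section{Introduction and statement of the results}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$ and law $P$. Given $\omega$, the random walk in random environment (RWRE) $(X_n)$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Except where we speak of the walk on $\Z$, it lives on $\Z_+$ and always steps from $0$ to $1$. We write $P_\omega$ for its law given $\omega$, and $\P$ for the joint law of environment and walk. Put $\rho_x=(1-\omega_x)/\omega_x$, and let $V(x)=\sum_{i=1}^x\log\rho_i$, $x\ge0$, be the potential. Our standing assumption is
\begin{equation}\label{osc}
\limsup_{x\to\infty}V(x)=+\infty,\qquad \liminf_{x\to\infty}V(x)=-\infty\qquad P\hbox{-a.s.}
\end{equation}
By \cite{solomon}, this says that the walk on $\Z$ is recurrent and is not the simple symmetric walk. The classical setting of Sinai \cite{sinai} is the special case
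\begin{equation}\label{ell}
\log\rho_0\hbox{ is bounded},\qquad E\log\rho_0=0,\qquad \sigma^2:={\rm Var}(\log\rho_0)>0 .
\end{equation}

Let $\xi(n,x)=|\{0\le j<n:X_j=x\}|$. We regard $L_n=\xi(n,\cdot)/n$ as a random element of $\ell^1$, whose norm is written $\|\cdot\|$. Cutting $V$ at its strict new minima gives i.i.d.\ {\em excursions}. The first has length and height
$$
\tau=\min\{x:V(x)<0\},\qquad H=\max_{0\le x<\tau}V(x).
$$
Let $b(h)$ be the starting point of the first excursion of height at least $h$. It is the bottom of the first valley of depth $h$. Let $D_i$ be the total descent over the first $i$ excursions, and $U(v)=\sum_{i\ge0}P[D_i\le v]$.

Golosov's infinite valley \cite{golosov} is the two-sided potential $\widetilde V$ conditioned to be nonnegative to the right of $0$ and positive to the left. Its halves are independent, and they have the following description under (\ref{osc}). The process $U(V(x))\one_{\{x<\tau\}}$ is a martingale, and it is the density of the law of $(\widetilde V(y))_{0\le y\le x}$ with respect to that of $(V(y))_{0\le y\le x}$; see \cite{BD}. The left half consists of i.i.d.\ excursions, the first ending at the point $(0,0)$ and each subsequent one ending where the previous one starts; see \cite{tanaka}. The sequence $\widetilde w=e^{-\widetilde V}$ is summable, by (\ref{green}) below. The equilibrium measure of the valley is
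$$
\nu=\Phi(\widetilde w),\qquad\hbox{where}\quad \Phi(w)(x)=\frac{w(x-1)+w(x)}{2\|w\|}.
$$

Gantert, Peres and Shi \cite[Theorem 1.2]{GPS} proved under (\ref{ell}) that $L_n$, centered at $b(\log n+\sqrt{\log n})$, converges in law to $\nu$. Analogues for diffusions are due to Andreoletti and Diel \cite{AD} for a Brownian potential and to Diel and Voisin \cite{DV} for a stable one. Comets, Loukianov and Loukianova \cite{CLL} extended the theorem, for arithmetic laws, to the environment seen from the walker. These limit theorems give no rate. For the position $X_n$, Devulder \cite{devulder} proved a local limit theorem and announced work on rates of localization. In physics, Le Doussal, Monthus and Fisher \cite{LMF} identified events of probability of order $1/\log n$ on which the picture of a single well fails; see also \cite{ML}.

For random elements of $\ell^1$ we use the Wasserstein distance between their laws,
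$$
\W(Y,Y')=\sup\{|Ef(Y)-Ef(Y')|:\ f:\ell^1\to\R\hbox{ is $1$-Lipschitz}\}.
$$
Define $r=r_1+r_2$, where
$$
r_1(h)=E\big[e^{V(\tau)};\,H\ge h\big],\qquad r_2(h)=E\big[e^{h-H}\,\big|\,H\ge h\big].
$$
Our main result identifies $r$ as the rate of convergence.

\begin{theorem}\label{t:rate}
Assume only (\ref{osc}). There are constants $0<c<C<\infty$ such that, for all large $n$,
$$
c\,r(\log n)\le \W\big(L_n(b(\log n)+\cdot),\,\nu\big)\le C\,r(\log n).
$$
Always $r(h)\to0$ as $h\to\infty$. If $E(\log\rho_0)^2<\infty$, then $r(h)\asymp1/h$, so the distance is of exact order $1/\log n$.
\end{theorem}

The theorem of \cite{GPS} follows, and with its centering the distance is asymptotic to $2/\sqrt{\log n}$; see Section \ref{s:rem}.

The functionals studied in \cite{GPS} depend only on the {\em ranked} local times. For $\ell\ge0$, let $\ell^\downarrow$ be the list of the positive entries of $\ell$ in nonincreasing order, padded with zeros. For $L_n^\downarrow$ we obtain all orders of the error, under Cram\'er's condition
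\begin{equation}\label{cramer}
\limsup_{|t|\to\infty}|E\rho_0^{it}|<1 .
\end{equation}
It holds, for instance, if the law of $\omega_0$ has an absolutely continuous component.

\begin{theorem}\label{t:exp}
Assume (\ref{ell}) and (\ref{cramer}), and consider the RWRE on $\Z_+$ or on $\Z$. There are linear functionals $a_1,a_2,\dots$, each bounded on the set of $1$-Lipschitz functions, such that for every $k$, uniformly in $1$-Lipschitz $f$,
\begin{equation}\label{expansion}
\E f(L_n^\downarrow)=Ef(\nu^\downarrow)+\sum_{j=1}^k\frac{a_j(f)}{(\log n)^j}+O\Big(\frac1{(\log n)^{k+1}}\Big).
\end{equation}
On $\Z_+$ we have $a_1\not\equiv0$. On $\Z$ we have $a_1\equiv0$ and $a_2\not\equiv0$.
\end{theorem}

Taking the supremum over $f$ gives exact asymptotics.

\begin{corollary}
Under (\ref{ell}) and (\ref{cramer}), there are $C_1,C_2\in(0,\infty)$ such that
$$
\W(L_n^\downarrow,\nu^\downarrow)\sim\frac{C_1}{\log n}\quad\hbox{on }\Z_+,\qquad\qquad
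\W(L_n^\downarrow,\nu^\downarrow)\sim\frac{C_2}{(\log n)^2}\quad\hbox{on }\Z .
$$
\end{corollary}

\noindent{\bf Example 1 (Self-intersection local time).} The expansion applies to Lipschitz functions of $n^{-2}\sum_x\xi(n,x)^2$. On $\Z$, the law of this variable is within Wasserstein distance $O((\log n)^{-2})$ of that of $\sum_x\nu(x)^2$.

\medskip

\noindent{\bf Example 2 (Maximal local time).} The same holds for $\max_xL_n(x)$ and $\max_x\nu(x)$. On $\Z_+$, the distance between their laws is of exact order $1/\log n$ under (\ref{ell}) alone; the lower bound is proved in Section \ref{s:exp}. Thus, under (\ref{ell}), no centering improves the rate in Theorem \ref{t:rate}, even one that depends on the walk.

\section{Proof of Theorem \ref{t:rate}}\label{s:rate}

The letters $c,C$ denote positive constants which may change from line to line. Put $h=\log n$ and $b=b(h)$. Functions written without an argument are evaluated at $h$. Let $w(x)=e^{V(b)-V(b+x)}$ for $x\ge-b$. Let $w_n$ agree with $w$ from $-b$ up to, but excluding, the first $x>0$ with $w(x)\le1/n$, and vanish elsewhere. Write $\widehat L_n=L_n(b+\cdot)$. The proof compares both $\widehat L_n$ and $\nu$ with $\Phi(w_n)$.

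\begin{lemma}\label{l:rate}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $\E\|\widehat L_n-\Phi(w_n)\|\le Cr_2+o(r_1)$, and the same is true conditionally on $b=0$.
\item[(b)] $cr_1-Cr_2\le\W(\Phi(w_n),\nu)\le Cr$.
\item[(c)] $\W(\widehat L_n,\nu)\ge cr_2-o(r)$.
\item[(d)] $r\to0$, and $r\asymp P[H\ge h]\asymp1/h$ if $E(\log\rho_0)^2<\infty$.
\end{itemize}
\end{lemma}

Parts (a) and (b) give the upper bound of the theorem, and also $\W(\widehat L_n,\nu)\ge cr_1-Cr_2$. Adding a large multiple of (c) to this inequality gives the lower bound. With (d), Theorem \ref{t:rate} follows. \qed

\medskip

\noindent{\it Proof of Lemma \ref{l:rate}.} Steps (i)--(iv) concern the environment alone. Let $S$ be a random walk with steps distributed as $\log\rho_0$, started at $v\ge0$ under $P_v$ and at $0$ under $P$. Define $\tau$ and $H$ from $S$ as before. Let $m$ be the last time before $\tau$ at which $S=H$, and set
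$$
\tau_t=\min\{x\ge0:S_x\ge t\},\quad A_x=\max_{y\le x}S_y,\quad B_x=\max_{x\le y<\tau}S_y,\quad p(t)=P[H\ge t].
$$
Let $\hat p$ be the function $p$ for the walk $-S$. Both functions are positive and tend to $0$. Throughout this section $\eps=1/20$.

\medskip

\noindent(i) {\it Basic estimates and proof of (d).} For $v,y\ge0$,
\begin{equation}\label{green}
E_v\,|\{x<\tau:S_x\in[y,y+1]\}|\le C(1+y).
\end{equation}
Indeed, by the strong Markov property we may assume $v\le y+1$. The path up to $\tau$ consists on average of $U(v)\le C(1+v)$ excursions. By the duality lemma \cite[XII.2]{feller}, the mean occupation measure of an excursion is the renewal measure of the weak ascending ladder heights, which is bounded on unit intervals.

Next, for $t\ge0$,
\begin{equation}\label{local}
P[t\le H<t+1]\le Cp(t)\hat p(t).
\end{equation}
The mean number of strict ascending ladder epochs before $\tau$ with height in $[t,t+1)$ is at most $Cp(t)$. For such an epoch to realize $H$, the walk must then fall by more than $t$ before exceeding its current value. This has probability at most $\hat p(t)$, which proves (\ref{local}). It follows that $p(t+1)/p(t)\to1$. Together with a union bound over excursions, this gives
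\begin{equation}\label{long}
p(t-v)\le Ce^{\eps v}p(t),\qquad P_v[H\ge t]\le U(v)p(t-v)\le Ce^{\eps v}p(t).
\end{equation}
All these bounds also apply to $-S$.

We have $r_1\le p$, and $r_2\le C\hat p$ by (\ref{local}), so $r\to0$. Suppose the variance is finite. Then the steps are centered and the ladder heights are integrable \cite[XVIII.5]{feller}. Hence $U(h)\asymp h$, and $S_\tau$ is tight under $(P_v)_{v\ge0}$, so that $r_1\ge cp$. Optional stopping gives $pU(h)\le1$. Donsker's theorem and (\ref{long}) give $pU(h)\ge P_h[H\ge2h]\ge c$. Thus $p\asymp1/h$, and likewise $\hat p\asymp 1/h$. This proves (d).

\medskip

\noindent(ii) {\it Estimates in terms of $r_1$.} There is a constant $K$ such that for all $v\ge0$,
\begin{equation}\label{cheap}
P[\tau_v<\tau,\ S_{\tau_v}\le v+K]\ge ce^{-\eps v},\qquad P_v[H\le v+K,\ S_\tau\ge-K]\ge ce^{-\eps v}.
\end{equation}
By (\ref{osc}), for large $K_0$ the walk reaches $[1,K_0]$ before leaving $[-K_0,K_0]$ with probability at least $e^{-\eps}$. The same is true of $[-K_0,-1]$. Concatenating at most $v+1$ such moves gives (\ref{cheap}); for the first bound, begin with a fixed number of bounded upward steps to get above $K_0$.

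Run two walks with the same increments from $v$ and from $v'\in[v,v+K]$. When the lower one first becomes negative, the upper one is either negative or in $[0,K]$. By (\ref{cheap}), therefore, $E_{v'}[e^{S_\tau};H\ge t]\ge cE_v[e^{S_\tau};H\ge t]$. Preceding the path by a climb from $0$ to $[v,v+K]$, we obtain for every real $t$
\begin{equation}\label{r1v}
E_v[e^{S_\tau};H\ge t]\le Ce^{\eps v}r_1(t).
\end{equation}
Now apply the second bound of (\ref{cheap}) at the first visit to $[0,y]$ from time $\tau_t$ on, and then use (\ref{green}). This gives
\begin{equation}\label{return}
\begin{gathered}
P_v[S_x\le y\hbox{ for some }\tau_t\le x<\tau]\le Ce^{\eps(v+y)}r_1(t),\\
E\sum_{\tau_t\le x<\tau}e^{-S_x/4}\le Cr_1(t).
\end{gathered}
\end{equation}

\noindent(iii) {\it Estimates in terms of $r_2$.} Put
$$
\kappa(t)=\min(e^{-t},e^{t/4}),\qquad Z=\sum_{x<\tau}e^{-S_x/2},\qquad Z^*=\sum_{x<\tau}e^{(S_x-H)/2}.
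$$
Under $P$ we have $Z,Z^*\ge1$ and $EZ<\infty$. We claim that
\begin{equation}\label{weight}
E[(Z+Z^*)\kappa(H-h)]\le CE\kappa(H-h)\le Cpr_2 .
\end{equation}

For the second inequality, take an integer $1\le j\le h+1$. Let the walk climb to $[j,j+K]$, make one excursion of height in $[h-j,h-j+1)$, and then descend as in (\ref{cheap}). This shows that
$$
P[h-j\le H<h-j+1]\le Ce^{2\eps j}P[h\le H\le h+2K+1]\le Ce^{2\eps j}pr_2 .
$$
Multiply by $e^{-j/4}$ and sum. The event $H\ge h$ contributes exactly $pr_2$.

For the first inequality, note that $\kappa(t+v)\le e^{v/4}\kappa(t)$ for $v\ge0$. Summing over excursions, we get
\begin{equation}\label{kappav}
E_v\kappa(H-h)\le U(v)e^{v/4}E\kappa(H-h).
\end{equation}
If $x\le m$, then $H=B_x$. So the Markov property at $x$, (\ref{kappav}) and (\ref{green}) handle the terms $x\le m$ of $Z$. Reversing the order of the first $m$ increments preserves $m$, $H$ and the law of the excursion, and exchanges these terms with those of $Z^*$.

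Given $m$ and $H=t$, the path $\hat S_x=t-S_{m+x}$ is a copy of $-S$ conditioned to exceed $t$ before returning to $(-\infty,0]$. By considering its first step, we see that this event has probability at least $c\hat p(t)$. Restricted to this event, the sums of $e^{-\hat S_x/2}$ and of $e^{(\hat S_x-t)/2}$ before the exit time have mean at most $C\hat p(t)$. For the first sum this follows from (\ref{long}) and (\ref{green}). For the second, $[t-i-1,t-i]$ is reached with probability at most $Ce^{\eps i}\hat p(t)$, and is then visited at most $C(1+i)$ times on average. This handles the terms $x>m$ and proves (\ref{weight}).

We record three consequences. First, since $Ee^{H/4}=\infty$ by (\ref{long}), we have
\begin{equation}\label{conseq}
e^{-h/4}=o(pr_2),\qquad\hbox{and also}\qquad P[h-v\le H<h]\le Ce^{v/4}pr_2 .
\end{equation}
Finally, fix $y$, let $t\in\{h/2,h\}$, and let $\sigma_t$ be the first $x\ge\tau_t$ with $S_x\le y$. On $\{\sigma_t<\tau\}$, the conditional probability of $B_{\sigma_t}<t$ tends to $1$ uniformly, and then $H=A_{\sigma_t}$. So for large $h$, with $C$ independent of $y$,
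\begin{equation}\label{sigma}
E[\kappa(A_{\sigma_t}-h);\ \sigma_t<\tau]\le Cpr_2 .
\end{equation}

\noindent(iv) {\it Proof of (b).} Number the excursions in the left half of $\widetilde V$ from right to left. The $i$-th one starts at level $D_i$; denote its functionals by $H_i,Z_i,Z_i^*$. Let $J=\min\{i:H_i\ge h\}$. Reversing the order of the excursions of $V$ before $b$ does not change their joint law, so we may take them to be the excursions $J-1,\dots,1$. Then $w=\widetilde w$ on $[-b,0]$. The excursion of $V$ starting at $b$ is independent of them and has law $P[\,\cdot\mid H\ge h]$. We denote it by $S$, so that $w(x)=e^{-S_x}$ for $0\le x\le\tau$.

For nonzero nonnegative sequences,
\begin{equation}\label{phi}
\|\Phi(w)-\Phi(w')\|\le2\|w-w'\|/\|w\|.
\end{equation}
So if $f$ is $1$-Lipschitz, then $g=f\circ\Phi$ is $2$-Lipschitz on sequences equal to $1$ at the origin. Let $w'$ equal $w_n$ on the left of $0$ and $\widetilde w$ on the right. Then
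$$
E\|w'-\widetilde w\|\le E\sum_{i\ge J}e^{-D_i}Z_i\le CE[e^{S_\tau}Z;\ H\ge h]\le Cr_1 .
$$
For the last bound, use (\ref{r1v}) and (\ref{green}) for the terms of $Z$ before $\tau_h$, and (\ref{return}) for the others.

To compare $w_n$ with $w'$, fix the left half and insert the entries $e^{-S_1},e^{-S_2},\dots$ one at a time. The $x$-th insertion changes $g$ by an amount $\Delta_x$ which depends only on $S_1,\dots,S_x$, and $|\Delta_x|\le2e^{-S_x}$. With $u(v)=P_v[H\ge h]/p$, we get
\begin{equation}\label{tele}
Eg(w_n)-Eg(w')=E\sum_{1\le x<\tau}\Delta_x\big(u(S_x)\one_{\{x<\tau_h\}}-U(S_x)\big).
\end{equation}
Moreover,
$$
-CU(v)e^{2\eps v}r_1\le u(v)-U(v)\le CU(v)e^{v/4}r_2 .
$$
The upper bound follows from (\ref{long}) and (\ref{conseq}). For the lower bound, let $N$ count the excursions of height at least $h$ before $\tau$. Then $pu(v)\ge E_vN-E_v(N-1)^+$ and $E_vN=pU(v)$. Also, $E_v(N-1)^+$ is at most $pU(v)$ times the probability that the first such excursion ends in $[0,v]$, and (\ref{return}) bounds this probability. By (\ref{green}) and (\ref{return}), the expression (\ref{tele}) is $O(r)$. This gives the upper bound in (b).

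For the lower bound take $f(\ell)=\sum_{x\ge1}(-1)^{x-1}\ell(x)$, for which $g(w)=1/(2\|w\|)$. Then $\Delta_x\le0$, so (\ref{tele}) is at least $-Cr_2$. Also $g(w')\ge g(\widetilde w)$. On $\{J=1\}$, this last difference is at least $e^{-D_1}/(2\Sigma(\Sigma+1))$, where $\Sigma=\sum_{x\ge0}\widetilde w(x)$ is independent of the left half. Hence $Eg(w')-Eg(\widetilde w)\ge cr_1$.

\medskip

\noindent(v) {\it A bound for fixed $\omega$.} As in \cite{GPS}, we decompose the walk at returns to the bottom. Call $(b+x,b+x+1)$ the bond $x$, and let $N_x$ count its crossings in the first $n$ steps. Then $\|N\|=n$ and $\|\widehat L_n-\Phi(N)\|\le1/n$. Let $R[x,y]$ be the sum of $1/w$ over the bonds between $x$ and $y$ inclusive, and let $T(x)=\min\{j\ge0:X_j=x\}$.

After $T(b)$, cut the walk into i.i.d.\ {\em cycles}, each ending with a step from $b+1$ to $b$. A cycle crosses the bond $x$ an even number $2Y_x$ of times, with $Y_0=1$. If $x'$ is the neighbor of $x\ne0$ nearer to $0$, then $Y_x$ is a sum of $Y_{x'}$ independent geometric variables on $\Z_+$ with mean $w(x)/w(x')$. Therefore
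$$
E_\omega Y_x=w(x),\qquad {\rm Var}_\omega Y_x\le2w(x)^2R[0,x].
$$
If $k$ cycles are complete at time $n$, the crossing numbers after $T(b)$ lie between those of $k$ and of $k+1$ cycles. Compare $N$ with $2kw_n$, using (\ref{phi}) and Doob's maximal inequality over $k\le n$. We obtain
\begin{equation}\label{quenched}
\begin{split}
c\,E_\omega\|\widehat L_n-\Phi(w_n)\|\le{}&\frac{\|w_n\|}n+\frac{E_\omega T(b)}n\\
&+\sum_{-b\le x<\tau_h}w(x)\sqrt{\frac{R[0,x]}n}+\sum_{x\ge\tau_h}\frac{E_\omega N_x}n .
\end{split}
\end{equation}
As the left side is bounded, any part of the right side may be truncated at $1$.

\medskip

\noindent(vi) {\it Proof of (a).} By (\ref{green}) and (\ref{long}), $E\|w_n\|\le C$. So the first term of (\ref{quenched}) has mean $O(r_2)$, by (\ref{conseq}).

Consider the terms coming from the left of $b$, which vanish if $b=0$. We have $E_\omega T(b)\le2\sum_{-b\le x\le y<0}w(x)/w(y)$. Over the $i$-th excursion, $w$ sums to at most $e^{-D_i}Z_i$ and $1/w$ to at most $e^{D_i+H_i}Z_i^*$. Use the inequality $\min(1,\sum t_i)\le\sum\sqrt{t_i}$. After truncation, both $E_\omega T(b)/n$ and the sum over $x<0$ in (\ref{quenched}) are at most a constant times
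$$
\Lambda=\sum_{1\le j\le i<J}e^{-(D_i-D_j)/4}(Z_i+Z_j^*)\,\kappa(H_j-h).
$$
Independence and (\ref{weight}) give $E\Lambda\le C\sum_{j\le i}(1-p)^{j-1}e^{-c(i-j)}pr_2\le Cr_2$.

For the bonds $0\le x<\tau_h$, observe that
$$
E_v\sum_{x<\tau\wedge\tau_h}e^{-S_x/2}\le CP_v[H\le h+K].
$$
This follows by applying (\ref{green}) and (\ref{cheap}) at the first visit to each unit interval. Using (\ref{long}) at time $x$ and then this bound at time $y$, we see that the mean contribution of these bonds is at most
$$
\frac1pE\Big[\sum_{y\le x<\tau_h}e^{(S_y-h)/2-S_x};\,H\ge h\Big]\le CE\big[Z^*e^{(H-h)/2};\,H\le h+K\big]\le Cpr_2 .
$$

It remains to treat the last sum in (\ref{quenched}). Fix $y$ as in (\ref{sigma}). A cycle crosses the bond $x\in[0,\tau)$ with probability at most $\min_{0\le z\le x}E_\omega Y_z=e^{-A_x}$. So all bonds from $x$ on contribute together at most $e^{h-A_x}$. For $x=\sigma_h\wedge m$, this has mean at most $Cr_2$, by (\ref{sigma}). Each bond $\tau_h\le x<\sigma_h\wedge m$ contributes at most $2e^{-S_x}$, and satisfies $S_x>y$ and $B_x\ge h$. By (\ref{long}) and (\ref{return}), their total has mean at most $Ce^{-y/2}r_1$. Since $y$ is arbitrary, (a) follows.

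\medskip

\noindent(vii) {\it Barriers which are crossed quickly.} Let $\Theta=\sum_{x<\tau}e^{-S_x+(A_x+B_x)/2}$. We show that for fixed $M,\theta>0$,
\begin{equation}\label{theta}
E[e^{h-H};\ H\ge h,\ Z\le M,\ \Theta>\theta n]=o(pr).
\end{equation}
By (\ref{conseq}) we may assume $H\le5h/4$. The terms of $\Theta$ with $A_x\wedge B_x<h/2$ then sum to at most $Mn^{7/8}$.

Fix $y$. If one of the other terms has $S_x\le y$, then $\sigma:=\sigma_{h/2}<\tau$ and $B_\sigma\ge h/2$. Since $\kappa(H-h)\le\kappa(A_\sigma-h)+\kappa(B_\sigma-h)$, the bounds (\ref{sigma}) and (\ref{kappav}) show that this event contributes at most
$$
Cpr_2\big(P_y[H\ge h/2]+p(h/2)U(y)e^{y/4}\big)=o(pr_2).
$$

Finally let $\Theta_y$ be the sum of the terms with $S_x>y$. On $\{H\ge h\}$ we have $2H-A_x-B_x\ge(h-A_x)^++(h-B_x)^+$. Using (\ref{long}) at time $x$, then (\ref{return}), then (\ref{conseq}), we get
$$
E[e^{-H}\Theta_y;\ H\ge h]\le Ce^{-y/2}p\sum_{i\ge0}e^{-i/2}r_1(h-i)\le Ce^{-y/2}pr .
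$$
Markov's inequality gives (\ref{theta}), as $y$ is arbitrary.

Let $\mathcal G$ be the event that
$$
\sum_{x<0}w(x)\le M,\qquad E_\omega T(b)\le\theta n,\qquad Z+Z^*\le M,\qquad\Theta\le\theta n,
$$
where the last two conditions concern the excursion starting at $b$. Fix $M$ large. The first two conditions are independent of this excursion, and by (vi) they hold with probability at least $1/2$ for large $n$. So (\ref{weight}) and (\ref{theta}) give, for each fixed $\theta$ and with $H$ the height of this excursion,
\begin{equation}\label{good}
E[e^{h-H};\mathcal G]\ge r_2/4-o(r).
\end{equation}

\noindent(viii) {\it Proof of (c).} By (a), (b) and (d), $\widehat L_n$ converges in law to $\nu$. Hence there is $\eta>0$ such that $\P[\max L_n\ge8\eta]\ge3/4$ for large $n$.

Work on $\mathcal G$. Put $b'=b+\tau$ and $R=R[0,\tau-1]\in[e^H,Me^H]$. A cycle reaches $b'$ with probability $1/R$. For $\theta<1$, one of the first $\lfloor\theta n\rfloor$ cycles therefore does so with probability at least $c\theta e^{h-H}$. Condition on the index of the first successful cycle. Each earlier cycle has mean length at most $2\sum_{x<\tau}w(x)/(1-1/R)\le8M$. The successful one spends mean time at most $2M$ on the left of $b$.

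Before it ends or reaches $b'$, an unconditioned cycle crosses the bond $x\in[0,\tau)$ to the right $w(x)R[x,\tau-1]/R$ times on average. After each such crossing it succeeds with probability $R[0,x]/R$. So the passage to $b'$ in the successful cycle takes mean time at most
$$
\frac2R\sum_{0\le x<\tau}w(x)R[0,x]R[x,\tau-1]\le2M^2\Theta,
$$
since $R[0,x]\le Me^{(A_x+H)/2}$ and $R[x,\tau-1]\le Me^{(B_x+H)/2}$. For small enough $\theta$, Markov's inequality now gives
\begin{equation}\label{escape}
P_\omega[T(b')\le\eta n]\ge ce^{h-H}\qquad\hbox{on }\mathcal G .
\end{equation}

After $T(b')$, delete the steps along bonds to the left of $b'$. What remains is, up to translation, a copy $X'$ of the reflected RWRE, independent of the past and of the environment up to $b'$. It is null recurrent, so it visits its origin $o(n)$ times in $n$ steps. At each such visit the deleted time has mean $2\sum_{x<\tau}w(x)/w(\tau)\le4M$. Hence, with conditional probability at least $1/2$, some site receives at least $8\eta n$ visits in the first $n$ steps of $X'$, and the time deleted meanwhile is at most $\eta n$. If also $T(b')\le\eta n$, then $\max L_n\ge6\eta$ and $L_n(b)\le2\eta$.

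The Lipschitz function $f(\ell)=(\max\ell-2\ell(0))^+$ vanishes at $\nu$, because $\widetilde w\le\widetilde w(0)=1$. On the event just described, $f(\widehat L_n)\ge2\eta$. So (\ref{good}) and (\ref{escape}) prove (c). \qed

\section{Proof of Theorem \ref{t:exp}}\label{s:exp}

We use the description of local times by branching processes, due to Kesten, Kozlov and Spitzer \cite{KKS}. We solve the resulting linear equations separately for large and for small populations, and match the two solutions. Letters local to Section \ref{s:rate} are reused, and $n=e^h$ is now a real parameter.

Let $\mathcal S$ be the set of nonincreasing summable sequences in $[0,\infty)$, with metric $d(s,s')=\min(1,\|s-s'\|)$. Merging two sequences is $1$-Lipschitz in each argument. It induces a commutative convolution $\mu\mu'$ of finite signed measures on $\mathcal S$, with unit $1=\delta_0$. Let $|\mu|$ be the total variation norm. For $0<\alpha\le1$, let $\|\mu\|_\alpha$ be the supremum of $|\mu(F)|$ over all $F$ with $|F|\le1$ and $|F(s)-F(s')|\le d(s,s')^\alpha$. Then
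$$
\|\mu\mu'\|_\alpha\le|\mu|\,\|\mu'\|_\alpha,\qquad\|\mu\mu'\|_\alpha\le2\|\mu\|_{\alpha/2}\|\mu'\|_{\alpha/2}.
$$
For the second bound, note that if the two merged sequences move by $d$ and $d'$, the mixed second difference of $F$ is at most $2\min(d,d')^\alpha\le2(dd')^{\alpha/2}$. So the completion $\A$ under this family of norms is an algebra with continuous multiplication. An $O(\cdot)$ bound in $\A$ is meant in every norm, with constants and exponents $c,C$ depending on $\alpha$.

For $t\ge0$ put $[t]=e^{-t}\delta_{(t,0,0,\dots)}$. Then $|[t]|\le1$ and, for $0\le\eps\le1$,
\begin{equation}\label{atom}
\begin{gathered}
{}[t]=1+O(t^c),\qquad |[t]|\le e^{-c}\ \hbox{ for }t\ge1,\\
\prod_i[e^\eps t_i]-\prod_i[t_i]=O\Big(\eps^c\prod_i|[t_i]|^{1/2}\Big).
\end{gathered}
\end{equation}
We encode the laws of the ranked local times by
$$
M_n=\frac1n\sum_{m\ge1}\E\prod_x[\xi(m,x)/n].
$$
The next lemma computes $M_n$ up to a negative power of $n$.

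\begin{lemma}\label{l:exp}
There are $Q,R_0,R,\beta_+,\beta_-\in\A$, not depending on $n$, such that
\begin{align*}
(h+\beta_+)(M_n-Q)&=R_0+O(n^{-c})&&\hbox{on }\Z_+,\\
(h+\beta_+)(h+\beta_-)(M_n-Q)&=R+O(n^{-c})&&\hbox{on }\Z .
\end{align*}
\end{lemma}

We first deduce (\ref{expansion}). Multiply by truncations of the series $\sum_j(-\beta_\pm)^jh^{-j-1}$. As $M_n$ is bounded, we get for every $k$
$$
M_n=Q+\sum_{j=1}^{3k}Q_jh^{-j}+O(h^{-3k-1}),
$$
with $Q_1=0$ on $\Z$. Let $f$ be $1$-Lipschitz with $f(0)=0$, and put $\phi(h)=\E f(L^\downarrow_{\lfloor n\rfloor})$. Let $\chi_\eps$ be the triangular probability density on $[-\eps,\eps]$. The function
$$
F(s)=e^{\|s\|}\|s\|^{-1}\chi_\eps(\log\|s\|)f(s/\|s\|)
$$
has supremum and Lipschitz constant $O(\eps^{-2})$. Since $\|L_m-L_{m'}\|\le2|m-m'|/m$,
$$
M_n(F)=\sum_m\frac1m\chi_\eps(\log m-h)\,\E f(L_m^\downarrow)=\phi(h)+O(\eps+\eps^{-2}/n).
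$$
Put $N=k+1/3$ and $\eps=t^{-N}$. We obtain polynomials $\pi_t$ of degree at most $3k$ with $\phi(h)=\pi_t(1/h)+O(t^{-N})$ for all $h\ge t$. Then $\pi_t-\pi_{2t}=O(t^{-N})$ on $(0,1/(2t)]$, so its $j$-th coefficient is $O(t^{j-N})$. Sum over dyadic $t$. For $j\le k$, the $j$-th coefficient of $\pi_t$ converges to a limit $a_j(f)$ with error $O(t^{j-N})$. For $j>k$ it is $O(t^{j-N})$. Taking $t\le h<2t$ gives
$$
\phi(h)=\sum_{j=0}^ka_j(f)h^{-j}+O(h^{-N}),
$$
uniformly in $f$. The coefficient $a_0$ depends only on $Q$, so it is the same in both models. By Theorem \ref{t:rate}, $a_0(f)=Ef(\nu^\downarrow)$. As $k$ is arbitrary, (\ref{expansion}) follows, with $a_1\equiv0$ on $\Z$. The two nonvanishing claims are proved after the lemma.

\medskip

\noindent{\it Proof of Lemma \ref{l:exp}.}

\noindent(i) {\it An exact formula.} Let $\zeta=\mp\log\rho_0$; when necessary, an index $\pm$ distinguishes the two cases. Given $\zeta$, let $N_k$ be a sum of $k$ independent geometric variables on $\Z_+$ with mean $e^\zeta$. For $\iota\in\{0,1\}$, consider the Markov chain $(Z_j)$ on $\{\iota,\iota+1,\dots\}$ which moves from $k$ to $N_k+\iota$. It is a branching process in random environment with $\iota$ immigrants per generation. Since $\zeta$ is bounded, Chernoff bounds give, for every $q\ge1$,
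\begin{equation}\label{step}
E|\log^+(N_k+\iota)-\log k-\zeta|^q=O(k^{-q/2}).
\end{equation}
Define operators on functions of an integer $k$ or of a real $u$ by
\begin{align*}
\T_\iota g(k)&=Eg(N_k+\iota),&\K_\iota g(k)&=E\big([(k+N_k)/n]\,g(N_k+\iota)\big),\\
\T g(u)&=Eg(u+\zeta),&\K g(u)&=E\big([e^u+e^{u+\zeta}]\,g(u+\zeta)\big).
\end{align*}
The chain with $\iota=0$ dies out. For this chain put $A(k)=E_k\prod_{j\ge0}[(Z_j+Z_{j+1})/n]$, so that $A(0)=1$ and $A=\K_0A$. Set
$$
G^\pm=\sum_{y\ge0}(\K_1^\pm)^yA^\pm,\qquad G^0=\sum_{y\ge0}(\K_1^-)^y[\,\cdot/n].
$$
Then
\begin{equation}\label{RK}
nM_n=\begin{cases}\displaystyle\sum_{k\ge1}G^0(k)\big(A^+(k)+A^+(k-1)\big)&\hbox{on }\Z_+,\\[3mm]
\displaystyle\sum_\pm\sum_{k\ge1}G^\mp(k)\big(A^\pm(k)+A^\pm(k-1)\big)&\hbox{on }\Z .\end{cases}
\end{equation}

To see this, suppose the $m$-th step crosses $(y,y+1)$ with $y\ge0$. It is the $k$-th crossing to the right or the $k$-th crossing to the left, for some $k\ge1$. By recurrence, each possibility occurs for exactly one $m$. By then there have been $k$ steps from $y$ to $y+1$, and $k-1$ or $k$ steps back. The last departure, if any, from each site $x\le y$ was to the right, and from each site $x>y$ to the left.

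So the numbers of left steps from $y+1,y+2,\dots$ form the chain with index $+$ and $\iota=0$. Independently, the numbers of right steps from $y,y-1,\dots$ form the chain with index $-$, with $\iota=1$ for the first $y$ transitions and $\iota=0$ afterwards. The local time at a site is the sum of its numbers of left and right steps. On $\Z_+$ there are no left steps from $0$. On $\Z$ the negative bonds are treated symmetrically. This proves (\ref{RK}).

\medskip

\noindent(ii) {\it A renewal estimate.} Let $g:[0,\infty)\to\A$ be bounded and measurable, and extend it by $0$ to $\R$. Suppose that for $u\ge0$ and $0\le\eps\le1$,
$$
g(u+\eps)-g(u)=O(\eps^c+e^{-cu}),\qquad\T g(u)-g(u)=O(e^{-cu}).
$$
Then $g(\infty)$ exists and $g(u)=g(\infty)+O(e^{-cu})$, with a smaller $c$.

The argument is the contour shift used by Stone \cite{stone}. By testing against $F$ and using completeness, it suffices to treat real $g$ with uniform constants. Put $v=g-\T g$ and $\hat g(z)=\int e^{-zu}g(u)\,du$. Then $\hat g(z)=\hat v(z)/(1-Ee^{z\zeta})$ for small ${\rm Re}\,z>0$. In a narrow strip $|{\rm Re}\,z|\le\theta$, the function $\hat v$ is analytic and bounded. By (\ref{ell}) and (\ref{cramer}), the denominator has a double zero at $0$, has no other zero in the strip, and is bounded away from zero there outside any neighborhood of $0$.

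The transform of $\chi_\eps$ is $1+O(z^2)$ near $0$, and has $L^1$ norm $O(1/\eps)$ on vertical lines in the strip. Moving the inversion contour from $\theta$ to $-\theta$ gives
$$
g*\chi_\eps(u)=a+a'u+O(e^{-\theta u}/\eps),
$$
with $a,a'$ independent of $\eps$. Boundedness forces $a'=0$. Take $\eps=e^{-\theta u/2}$.

We will also use that $I-\T$ maps the polynomials of degree at most $j+2$ onto those of degree at most $j$. Its kernel consists of the affine functions, and its leading term is $-\frac{\sigma^2}2\frac{d^2}{du^2}$.

\medskip

\noindent(iii) {\it Large populations.} Call $g:\R\to\A$ {\em admissible} if there is a polynomial $\bar g$ with coefficients in $\A$ such that, for $u\in\R$ and $0\le\eps\le1$,
$$
g(u)=\bar g(u)\one_{\{u\le0\}}+O(e^{-c|u|}),\qquad g(u+\eps)-g(u)=O(\eps^c(1+|u|)^C).
$$
Let $s$ be admissible and let $\pi$ be a polynomial with $\pi-\T\pi=\bar s$. We construct an admissible $g$ such that $g-\K g=s$ and $\bar g-\pi$ is constant.

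Put $g_0(u)=\min(1,u^-)\pi(u)$ and $v=s+\K g_0-g_0$. By (\ref{atom}), $v=O(e^{-c|u|})$. Taking the geometric mean with the H\"older bound, we get $v(u+\eps)-v(u)=O(\eps^ce^{-c|u|})$. Let $S$ be a random walk with steps $\zeta$, and $\Pi_j=\prod_{i<j}[e^{S_i}+e^{S_{i+1}}]$. Each step from $[0,\infty)$ multiplies $|\Pi_j|$ by at most $e^{-c}$. Between such steps, (\ref{green}) bounds the visits to unit intervals. Hence
$$
\sup_uE_u\sum_j|\Pi_j|^{1/2}e^{-c|S_j|}<\infty .
$$
By this and (\ref{atom}), $g_1=\sum_{j\ge0}\K^jv$ is bounded and uniformly H\"older continuous. For $u\ge0$, iterating $g_1=v+\K g_1$ a small multiple of $u$ times gives $g_1(u)=O(e^{-cu})$. For $u\le0$ we have $g_1-\T g_1=v+(\K-\T)g_1=O(e^{cu})$, so (ii) applies to $u\mapsto g_1(-u)$. Thus $g=g_0+g_1$ has the required properties.

In this way we obtain admissible functions $\psi^\pm$, $\gamma^\pm$ and $\gamma^0$, not depending on $n$, with
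\begin{gather*}
\psi=\K\psi,\qquad\gamma-\K\gamma=\psi,\qquad\gamma^0(u)-\K^-\gamma^0(u)=[e^u],\\
\bar\psi(u)=\bar\psi(0)-u,\qquad\bar\gamma'(0)=(\bar\gamma^0)'(0)=0 .
\end{gather*}
(A Brownian counterpart of $\psi$ is the Bessel function appearing in \cite{ML}.)

\medskip

\noindent(iv) {\it Small populations.} Call a real sequence $g$ {\em regular} if $g(k)=\bar g(\log k)+O(k^{-c})$ for a polynomial $\bar g$. Let $s$ be regular and $\pi-\T\pi=\bar s$. We construct a regular $g$ such that $g-\T_\iota g=s$ on $\{k>\iota\}$ and $\bar g-\pi$ is constant.

Let $\tau$ be the hitting time of $\iota$ by $Z$. For every $a>0$,
\begin{equation}\label{lyap}
\sup_kE_k\sum_{j<\tau}Z_j^{-a}<\infty .
\end{equation}
Indeed, let $W(k)=(k+1)^{-a}$. Since $Ee^{-a\zeta}>1$, Jensen's inequality gives $\T_\iota W(k)\ge E(ke^\zeta+2)^{-a}\ge(1+c)W(k)$ for $k\ge k_0$. From each $k<k_0$ the chain jumps to $\iota$ with probability at least $c$, so the mean number of visits to these states before $\tau$ is bounded. Dynkin's formula for the bounded function $W$ gives (\ref{lyap}).

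Put $g_0(k)=\pi(\log^+k)$ and $v=s+\T_\iota g_0-g_0$, which is $O(k^{-c})$ by (\ref{step}). Then $g_1(k)=E_k\sum_{j<\tau}v(Z_j)$ is bounded, and $g=g_0+g_1$ solves the equation.

To prove regularity, let $k\le k'\le(1+\eps)k$ with $\eps$ small. Couple chains $Z\le Z'$ from $k$ and $k'$ so that $Z'-Z$ counts the descendants of the extra ancestors. By exchangeability of individuals, $(Z'-Z)/Z'$ is a supermartingale, with $0/0=0$. Stop when this ratio reaches $\sqrt\eps$ or when $Z'\le\eps^{-1/2}$. The first alternative has probability at most $\sqrt\eps$. If only the second occurs, the chains have merged. Before stopping, both exceed $\eps^{-1/2}/2$, so by (\ref{lyap}) their sums of $|v|$ have mean $O(\eps^c)$. Hence $g_1(k')-g_1(k)=O(\eps^c)$. By this and (\ref{step}), step (ii) applies to $u\mapsto g_1(\lceil e^u\rceil)$, as required.

Taking $s=0$ and $\pi(u)=u$ gives a function $\varphi_\iota$. It vanishes at $\iota$, and $\varphi_\iota(k)=\lim_jE_k\log^+Z_{j\wedge\tau}\ge0$. In particular $\T_1\varphi_1(1)>0=\varphi_1(1)$. By adding a multiple of $\varphi_1$, we can therefore solve $g-\T_1g=s$ on all of $\{k\ge1\}$ with $g$ regular. Choose such solutions of
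$$
q_1-\T_1q_1=1,\qquad q_2-\T_1q_2=\varphi_0 .
$$
The leading terms of $\bar q_1$ and $\bar q_2$ are $-u^2/\sigma^2$ and $-u^3/(3\sigma^2)$.

For either value of $\iota$ we now have a regular $q$ with $\T_\iota q-q=1$ on $\{k\ge1\}$. The function $q\one_{\{k\le n^2\}}$ is $O(h^2)$, and has drift at least $1/2$ on $[1,n]$ for large $n$. So the chain leaves $[1,n]$ in mean time $O(h^2)$. Each step from a state above $n$ carries a factor of mass at most $e^{-c}$. Consequently
\begin{equation}\label{life}
\sup_k\sum_{j\ge0}|\K_\iota^j\one_{[1,\infty)}(k)|=O(h^2).
\end{equation}

\noindent(v) {\it Gluing.} Let $B$ be a linear combination of fixed regular sequences, and $g$ one of fixed admissible functions. In both cases the coefficients are polynomials in $h$ over $\A$. Suppose that $\bar B(u+h)=\bar g(u)$ identically. Define $(B|g)(k)$ to be $B(k)$ for $k<\sqrt n$, and $g(\log k-h)$ otherwise. Then, uniformly in $k\ge1$,
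\begin{equation}\label{glue}
\K_\iota(B|g)=(\T_\iota B\,|\,\K g)+O(n^{-c}).
\end{equation}
Indeed, the two expressions defining $(B|g)$ differ by $O(n^{-c})$ on $[n^{1/4},n^{3/4}]$. By (\ref{step}), jumps by a factor $n^{\pm1/4}$ across $\sqrt n$ are negligible, as are jumps from below $\sqrt n$ to above $n^{3/4}$. For $k<\sqrt n$, the factor $[(k+N_k)/n]$ is $1+O(n^{-c})$ in mean. For $k\ge\sqrt n$, we may replace $N_k$ and $N_k+\iota$ by $ke^\zeta$, by (\ref{step}), (\ref{atom}) and the H\"older continuity of $g$. Powers of $h$ are absorbed by decreasing $c$.

Now let $F$ be bounded, with $F(0)=0$ if $\iota=0$, and suppose $F-\K_\iota F=O(n^{-c})$ on $\{k\ge1\}$. Iterating and using (\ref{life}) gives $F=O(n^{-c})$. So a glued solution of one of our equations is within $O(n^{-c})$ of the true solution.

\medskip

\noindent(vi) {\it Matching.} For each sign, put $\beta=\bar\psi(0)+\bar\varphi_0(0)$. The sequence $h+\beta-\varphi_0$ matches $\psi$ and equals $h+\beta$ at $0$. By (v),
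\begin{equation}\label{A}
(h+\beta)A=(h+\beta-\varphi_0\,|\,\psi)+O(n^{-c}).
\end{equation}

Next, $G-\K_1G=A$. The polynomial $(h+\beta)\bar q_1(u+h)-\bar q_2(u+h)-\bar\gamma(u)$ is annihilated by $I-\T$, so it is affine in $u$. It therefore equals $\lambda\bar\psi(u)-\lambda'$, where
$$
\lambda=\bar q_2'(h)-(h+\beta)\bar q_1'(h)
$$
and $\lambda'$ is another polynomial in $h$. By (v) and (\ref{A}),
\begin{equation}\label{G}
(h+\beta)G=\big((h+\beta)q_1-q_2+\lambda'\,\big|\,\gamma+\lambda\psi\big)+O(n^{-c}).
\end{equation}
The leading terms of $\bar q_1$ and $\bar q_2$ give
\begin{equation}\label{lambda}
\sigma^2\lambda=h^2+2h\beta+c_1h+c_2\beta+c_3,
\end{equation}
where the real numbers $c_i=c_i^\pm$ depend only on $q_1$ and $q_2$.

Similarly $G^0-\K_1^-G^0=[\,\cdot/n]$, and the source is $1+O(n^{-c})$ for $k<\sqrt n$. The same argument gives, for a suitable $\lambda_0'$,
\begin{equation}\label{G0}
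G^0=(q_1^-+\lambda_0'\,|\,\gamma^0+\lambda_0\psi^-)+O(n^{-c}),\qquad\lambda_0=-(\bar q_1^-)'(h)=\frac{2h}{\sigma^2}+{\rm const}.
\end{equation}

\noindent(vii) {\it Summation.} By (\ref{life}), $G^\pm(k)$ and $G^0(k)$ have mass $O(h^2e^{-ck/n})$. By their equations, $\psi$, $\gamma$ and $\gamma^0$ are $O(\exp(-ce^u))$ for $u\ge0$. So in (\ref{RK}) we may restrict to $\sqrt n+1\le k\le nh$, insert (\ref{A}), (\ref{G}) and (\ref{G0}), and replace sums by integrals, with total error $O(n^{-c})$. Put
$$
Q=\frac4{\sigma^2}\int_\R e^u\psi^+\psi^-\,du .
$$
On $\Z_+$ we get
$$
(h+\beta_+)M_n=\frac{\sigma^2\lambda_0}2\,Q+2\int e^u\gamma^0\psi^+\,du+O(n^{-c}),
$$
which is the first assertion of the lemma. On $\Z$ we get
$$
(h+\beta_+)(h+\beta_-)M_n=\frac{\sigma^2(\lambda^++\lambda^-)}2\,Q+2\int e^u(\gamma^-\psi^++\gamma^+\psi^-)\,du+O(n^{-c}).
$$
By (\ref{lambda}), the coefficient of $Q$ is $(h+\beta_+)(h+\beta_-)+c_4h+\varpi(\beta_+,\beta_-)$. Here the real number $c_4$ and the real polynomial $\varpi$ depend only on $q_1^\pm$ and $q_2^\pm$. Thus $(h+\beta_+)(h+\beta_-)(M_n-Q)=c_4hQ+R+O(n^{-c})$, with
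\begin{equation}\label{R}
R=2\int e^u(\gamma^-\psi^++\gamma^+\psi^-)\,du+\varpi(\beta_+,\beta_-)Q .
\end{equation}
The total mass $\mu\mapsto\mu(\mathcal S)$ is a continuous homomorphism from $\A$ to $\R$, and $M_n$ has mass $1+O(1/n)$. Comparing terms of order $h^2$ shows that $Q$ has mass $1$. Comparing terms of order $h$ then gives $c_4=0$. \qed

\medskip

\noindent{\it Proof that $a_1\not\equiv0$ on $\Z_+$.} This argument uses only (\ref{ell}). Put $s=1/{\rm ess\,sup}\,\rho_0$ and $t={\rm ess\,inf}\,\rho_0$, both in $(0,1)$. All ratios $\widetilde w(x)/\widetilde w(x-1)$ lie in $[s,1/t]$, so $\|\widetilde w\|\ge\widetilde w(x)/(1-s)+\widetilde w(x-1)/(1-t)$. Maximizing over the ratio gives
$$
\max\nu\le c^*:=\frac{1+\max(s,t)}{2\big(\frac1{1-s}+\frac t{1-t}\big)},
$$
which is the constant of \cite[Theorem 1.1]{GPS}. We have $c^*<(1-s^2)/2$: this is clear for $t\le s$, and follows from $1-s^2>1-t$ for $t>s$.

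The event $b(h)=0$ has probability $P[H\ge h]\ge c/h$. Given this event, $L_n$ converges in law to $\Phi(\widetilde w\one_{\Z_+})$, by Lemma \ref{l:rate}(a) and the bound on (\ref{tele}). With positive probability, the first $k$ steps of $\widetilde V$ are all nearly maximal. Given $\widetilde V(k)=v$, the rest of $\widetilde w$ on the right has mean mass at most $C/U(v)$, by (\ref{green}). So, with positive probability, the limit gives the site $1$ a mass as close as we wish to $(1-s^2)/2$. For $f(\ell)=(\max\ell-c^*)^+$ we conclude that $\E f(L_n)\ge c/h$, whereas $f(\nu)=0$. This also proves the lower bound in Example 2. \qed

\medskip

\noindent{\it Proof that $a_2\not\equiv0$ on $\Z$.} Repeat the proof of Lemma \ref{l:exp} with $\A$ replaced by $\R$ and with
$$
[t]=\exp(-\delta t-\theta\min(t,1)),\qquad 0<\delta,\theta\le1 .
$$
Every step applies. The number $c_4$ does not depend on the weight, so it is still $0$. We fix $\theta$ and show that $R\to\infty$ as $\delta\to0$.

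Step (iii) used only (\ref{atom}) and $|[t]|\le1$, which hold uniformly in $\delta$. So the admissibility bounds for $\psi^\pm$ and $\gamma^\pm$ are uniform in $\delta$, and $\beta_\pm$ stay bounded. Also $\psi=\lim_j\K^jg_0\ge0$. Choose $u_0<0$, independent of $\delta$, such that $\psi\ge1$ on $(-\infty,u_0]$. Let $\tau$ be the entrance time of $S$ into this half-line. For $u>u_0$, optional stopping gives
$$
\psi(u)=E_u\big(\Pi_\tau\psi(S_\tau)\big),\qquad\gamma(u)=E_u\sum_{j<\tau}\Pi_j\psi(S_j)+E_u\big(\Pi_\tau\gamma(S_\tau)\big).
$$
The steps are bounded, so $\tau\ge c(u-u_0)$ and $\gamma(S_\tau)\ge-C\psi(S_\tau)$. As $\K^j\psi=\psi$, we obtain $\gamma(u)\ge(cu-C)\psi(u)$. By (\ref{R}),
\begin{equation}\label{Rlow}
R\ge\int_{u_0}^\infty(cu-C)e^u\psi^+\psi^-\,du-C .
\end{equation}

Let $\tau'$ be the first passage time of $S$ below $-1$. Take $K$ large and then $\theta$ small, so that $E_0(e^{-2\theta\tau'};\max_{j\le\tau'}S_j\le K)\ge e^{-1/4}$ for both signs. While $S\le\log(1/\delta)-C$, each factor of $\Pi$ is at least $e^{-2\theta}$. Concatenating such descents gives $\psi^\pm(u)\ge ce^{-u/4}$ for $u_0\le u\le\log(1/\delta)-C$. The negative part of the integral in (\ref{Rlow}) stays bounded, so $R\to\infty$.

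Fix $\delta$ with $R>0$. Then $M_n=Q+Rh^{-2}+O(h^{-3})$. On the other hand,
$$
M_n=\frac1n\sum_{m\ge1}e^{-\delta m/n}\,\E f_{m/n}(L_m^\downarrow),\qquad f_t(\ell)=\exp\Big(-\theta\sum_x\min(1,t|\ell(x)|)\Big),
$$
and $f_t$ is $\theta t$-Lipschitz. If $a_2\equiv0$, then (\ref{expansion}) gives $M_n=\int_0^\infty e^{-\delta t}Ef_t(\nu^\downarrow)\,dt+O(h^{-3})$, a contradiction. This completes the proof of Theorem \ref{t:exp}. \qed

\section{Further remarks}\label{s:rem}

1. Assume (\ref{ell}), return to the notation of Section \ref{s:rate}, and let $\bar b=b(h+\sqrt h)$ be the centering of \cite{GPS}. Then
$$
\W(L_n(\bar b+\cdot),\nu)\sim2/\sqrt{\log n}.
$$
Indeed, by optional stopping, given the environment up to $b+\tau_h$, the event $\bar b\ne b$ has probability $(1+o(1))h^{-1/2}$, uniformly. With Theorem \ref{t:rate}, this gives the upper bound. For the lower bound, replace $\widehat L_n$ by $\Phi(w_n)$ at a cost $O(1/h)$, and use $f_K(\ell)=\sum_{|x|\le K}\ell(x)-\sum_{|x|>K}\ell(x)$. If $\bar b\ne b$, then $\bar b\ge b+\tau_h+ch$, so recentering changes the value of $f_K$ to $-1$. The expectation therefore drops by $(1+Ef_K(\nu)+o(1))h^{-1/2}$. Let $K\to\infty$.

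\medskip

\noindent2. Here is a heuristic reading of the rates. The term $r_1$ accounts for parts of the infinite valley which carry mass but lie behind a barrier higher than $\log n$. The term $r_2$ accounts for walks which change valley at a time comparable to $n$. These are related to the rare events of \cite{LMF}. The first effect removes configurations with two distant wells, and the second creates them. Ranking forgets the distance between the wells, and on $\Z$ the two effects then balance to first order. The rigorous form of this balance is the term $2h\beta$ in (\ref{lambda}).

\medskip

\noindent3. Theorem \ref{t:rate} is proved for the reflected walk, which is the model of \cite{GPS}. On $\Z$ we have treated only the ranked local times, under (\ref{ell}) and (\ref{cramer}). Condition (\ref{cramer}) enters only in step (ii) of Section \ref{s:exp}. For lattice laws we expect coefficients which oscillate with $\log n$, but we have not proved this.

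\end{document}
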